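\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Singular Solutions of Hessian Elliptic Equations\\ and the Law of Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns second-order equations
$$F(D^2u)=0,\leqno(1)$$
where $D^2u$ is the Hessian of a function $u$ of $n$ variables and $F$ is a Lipschitz function on the space $S^2(\R^n)$ of real symmetric matrices. The equation is {\it uniformly elliptic}, with {\it ellipticity constant} $C$, if
$$C^{-1}\|N\|\le F(M+N)-F(M)\le C\|N\|\leqno(2)$$
for all $M,N\in S^2(\R^n)$ with $N\ge 0$; we use the operator norm. It is a {\it Hessian equation} (cf.\ [CNS]) if $F(M)$ is determined by the eigenvalues of $M$, which we always list in decreasing order, $\lambda_1(M)\ge\dots\ge\lambda_n(M)$.

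A continuous function $u$ is a {\it viscosity solution} of (1) if, for every $\varphi\in C^2$, one has $F(D^2\varphi(x))\ge0$ at each local maximum $x$ of $u-\varphi$ and $F(D^2\varphi(x))\le 0$ at each local minimum. Under condition (2) such solutions belong to $C^{1+\varepsilon}$ in the interior for some $\varepsilon>0$, see [CC]. Nadirashvili and Vl\u adu\c t [NV1] discovered that they need not be twice differentiable. Their example is
$$w(x)=\frac{P(x)}{|x|},\qquad P(x)=\re(q_1q_2q_3),\qquad x=(q_1,q_2,q_3)\in{\bf H}^3=\R^{12},$$
${\bf H}$ being the quaternions. In [NV2] they showed that no H\"older exponent of the gradient is common to all uniformly elliptic equations, even among Hessian ones. Further examples came from the octonions [NV3] and, in five dimensions, from the Cartan cubic [NV4]; the monograph [NTV] is devoted to this subject. For operators which are not required to be Hessian, Chu [Ch] has recently treated by hand the $C^{1,1}$ solutions arising from Jordan algebras, and Kim [K] has reached dimension four.

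\medskip
Our aim is a short proof of the main theorem of [NV2], with an explicit operator.

\bigskip\noindent
{\bf Theorem 1.1.} {\it Let $0\le\delta<1$. The function $w_\delta=w/|x|^{\delta}$, with $w_\delta(0)=0$, is a viscosity solution of a uniformly elliptic Hessian equation $(1)$ in $\R^{12}$, and in particular in the unit ball. One can take
$$F(M)=\Tr M+(1+\delta)(15-\delta)\bigl[g(\lambda_2,\lambda_6)-g(-\lambda_{11},-\lambda_7)\bigr],\qquad\lambda_i=\lambda_i(M),$$
where $g$ is the function given by $(3)$ and $(6)$ below. The ellipticity constant is at most $12+56/(1-\delta)$.}

\bigskip
The proof in [NV2] finds the characteristic polynomial of $D^2w_\delta$ with MAPLE and orders its roots by means of resultants and of expansions at test points. It then compares the Hessians at two arbitrary points, case by case, and obtains $F$ by a Lipschitz extension. In [NV3] the characteristic polynomial of $D^2w_\delta$ is avoided by passing to a subspace of codimension two. This works because the octonionic cubic has Hessian eigenvalues of multiplicity six, whereas for $P$ the multiplicity is only two.

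The argument below rests on two observations. First, after a shift by a scalar matrix, $D^2w_\delta$ is {\it congruent} to the shifted Hessian of $P$, up to a term of rank one whose sign is known (Main Lemma 3.1). Sylvester's law of inertia then carries the double eigenvalues of $D^2P$ over to $D^2w_\delta$, together with their places in the spectrum. Second, where $P>0$, the ratios of $\lambda_2$ and of $\lambda_6$ to $-\Delta w_\delta$ are monotone functions of one parameter, and they move in opposite directions. So $-\Delta w_\delta$ is a nondecreasing function of these two eigenvalues, and this relation is the equation. No pair of Hessians has to be compared, and no computer is used.

We have not met these two steps in earlier work. The other ingredients are known. The idea of following the double eigenvalues is that of [NV2]. The spectrum of $D^2P$ was found in [NV1], and our proof of Lemma 3.2 is a shortened form of the block reduction in [NV3, Proposition 3.1]. Operators of the form ``trace plus a monotone term'' appear, for instance, in [Ch, Lemma 5.1]. The only results used without proof are the three facts of linear algebra in Property 2.1.

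\medskip
Section 2 gives a criterion for an odd function to solve a Hessian equation. In Section 3 we check it for $w_\delta$, for all $\delta\in[0,1)$ at once.

\section{Ellipticity}

We begin with classical facts due to Weyl and Sylvester, see [HJ, Sections 4.3 and 4.5].

\bigskip\noindent
{\bf Property 2.1.} {\it Let $M,N,R\in S^2(\R^n)$, with $N\ge0$ and $R$ invertible. Then

\smallskip
$(a)$ $\lambda_k(M)\le\lambda_k(M+N)\le\lambda_k(M)+\|N\|$;

$(b)$ if $N$ has rank at most one and $k<n$, then $\lambda_k(M-N)\ge\lambda_{k+1}(M)$;

$(c)$ $\lambda_k(RMR)$ and $\lambda_k(M)$ are both positive, both zero or both negative.}

\bigskip
Let $J$ be an interval, let $c>0$, and let $s_1,s_2:J\to[c,\infty)$ be two functions, $s_1$ nonincreasing and $s_2$ nondecreasing. Writing $y^+=\max\{y,0\}$, put
$$g(y_1,y_2)=\sup_{\tau\in J}\ \min\left\{\frac{y_1^+}{s_1(\tau)},\ \frac{y_2^+}{s_2(\tau)}\right\}.\leqno(3)$$
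For $\beta>0$ and $M\in S^2(\R^{12})$ put
$$G(M)=g(\lambda_2(M),\lambda_6(M)),\qquad F(M)=\Tr M+\beta\,[G(M)-G(-M)].\leqno(4)$$

\medskip\noindent
{\bf Lemma 2.1.} {\it The operator $(4)$ is Lipschitz, Hessian and uniformly elliptic with constant $C=12+2\beta/c$. Let $u$ be an odd continuous function on $\R^{12}$, of class $C^2$ outside the origin, and let $\omega=-\Delta u/\beta$. Assume that at every $x\ne0$:

\smallskip
$(i)$ if $\omega>0$, then $\lambda_2(D^2u)=\omega s_1(t)$ and $\lambda_6(D^2u)=\omega s_2(t)$ for some $t\in J$;

$(ii)$ if $\omega\le0$, then $\lambda_6(D^2u)\le0$.

\smallskip\noindent
Then $u$ is a viscosity solution of $F(D^2u)=0$ in $\R^{12}$.}

\bigskip\noindent
{\it Proof.} Clearly $F$ depends only on the eigenvalues, and $F(0)=0$. The function $g$ is nondecreasing in each variable, and $g(y_1+h,y_2+h)\le g(y_1,y_2)+h/c$ for $h\ge0$. By Property 2.1(a), for $N\ge0$ each of the differences
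$$G(M+N)-G(M),\qquad G(-M)-G(-M-N)$$
lies in $[0,\|N\|/c]$. Since $\|N\|\le\Tr N\le12\|N\|$, we get (2). The Lipschitz property follows from (2), because $M'\le M+\|M'-M\|\,I$ for any $M,M'$.

Next, we claim that
$$G(D^2u)=\omega^+\quad\hbox{outside the origin}.\leqno(5)$$
Where $\omega\le0$, both sides vanish by $(ii)$. Where $\omega>0$, condition $(i)$ gives
$$G(D^2u)=\omega\,\sup_{\tau\in J}\ \min\left\{\frac{s_1(t)}{s_1(\tau)},\ \frac{s_2(t)}{s_2(\tau)}\right\}.$$
The first fraction is at most 1 for $\tau\le t$, the second is at most 1 for $\tau\ge t$, and both equal 1 for $\tau=t$. So the supremum is 1, which proves (5).

As $D^2u$ and $\omega$ are odd, (5) at the point $-x$ reads $G(-D^2u(x))=(-\omega(x))^+$. Hence, outside the origin,
$$F(D^2u)=-\beta\omega+\beta\,[\omega^+-(-\omega)^+]=0.$$

Let now $u-\varphi$ have a local maximum at $x_0$. If $x_0\ne0$, then $D^2\varphi(x_0)\ge D^2u(x_0)$, so $F(D^2\varphi(x_0))\ge0$. If $x_0=0$, then for small $x$
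$$\varphi(x)+\varphi(-x)-2\varphi(0)\ge u(x)+u(-x)=0,$$
so $D^2\varphi(0)\ge0$ and $F(D^2\varphi(0))\ge F(0)=0$. At a local minimum all these inequalities are reversed. \hfill$\square$

\section{Singular solutions}

Fix $\delta\in[0,1)$ and put $\alpha=1+\delta$, so that $w_\delta=P/|x|^\alpha$. Let $t_0=1/(3\sqrt3)$. For a unit vector $a=(q_1,q_2,q_3)$ the inequality of the means gives
$$|P(a)|\le|q_1|\,|q_2|\,|q_3|\le t_0.$$

The function $T\mapsto(T-T^3)/2$ maps each of the intervals
$$I_1=\Bigl[\tfrac1{\sqrt3},\tfrac2{\sqrt3}\Bigr],\qquad I_2=\Bigl[-\tfrac1{\sqrt3},\tfrac1{\sqrt3}\Bigr],\qquad I_3=\Bigl[-\tfrac2{\sqrt3},-\tfrac1{\sqrt3}\Bigr]$$
monotonically onto $[-t_0,t_0]$. Thus for $|t|\le t_0$ the roots of
$$T^3-T+2t$$
are three numbers $\mu_i(t)\in I_i$, where $\mu_1,\mu_3$ decrease with $t$ and $\mu_2$ increases. Moreover $\mu_1(0)=1$ and $\mu_2(0)=0$. On $J=(0,t_0]$ we therefore have $0<\mu_2\le\mu_1<1$, and we define
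$$s_i(t)=\frac{\mu_i(t)}{t}-\alpha=\frac{2}{1-\mu_i(t)^2}-\alpha,\qquad i=1,2.\leqno(6)$$
By the second expression, $s_1$ decreases, $s_2$ increases, and both exceed $c=2-\alpha=1-\delta>0$.

\bigskip\noindent
{\bf Proposition 3.1.} {\it Let $a\in\R^{12}$ be a unit vector, $W=P(a)$ and $H=D^2w_\delta(a)$. Then $\Tr H=-\alpha(16-\alpha)W$, and

\smallskip
$(i)$ if $W>0$, then $\lambda_2(H)=Ws_1(W)$ and $\lambda_6(H)=Ws_2(W)$;

$(ii)$ if $W\le0$, then $\lambda_6(H)\le0$.}

\bigskip
We derive this from two lemmas, which are proved afterwards. Let $A=D^2P(a)$, let $E=a\otimes a$ be the orthogonal projection onto $\R a$, and set
$$R=I-\frac\alpha2E,\qquad\kappa=\alpha-\frac{\alpha^2}4.$$
Since $1\le\alpha<2$, the matrix $R$ is invertible and $\kappa>0$.

\bigskip\noindent
{\bf Main Lemma 3.1.} {\it One has $\Tr H=-\alpha(16-\alpha)W$ and, for every real $\mu$,}
$$H-(\mu-\alpha W)I=R\,(A-\mu I)\,R-\kappa\,(\mu-2W)\,E.\leqno(7)$$

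\medskip\noindent
{\bf Lemma 3.2.} {\it One has $\lambda_2(A)=\lambda_3(A)=\mu_1(W)$ and $\lambda_6(A)=\lambda_7(A)=\mu_2(W)$.}

\bigskip\noindent
{\it Proof of Proposition 3.1.} Note that $\mu_i(W)-2W=\mu_i(W)^3$.

$(i)$ Let $W>0$, and let $(k,\mu)$ be either $(2,\mu_1(W))$ or $(6,\mu_2(W))$. By Lemma 3.2 and Property 2.1(c), the matrix $B=R(A-\mu I)R$ has $\lambda_k(B)=\lambda_{k+1}(B)=0$. Since $\mu-2W=\mu^3>0$, the matrix $N=\kappa(\mu-2W)E$ is nonnegative and of rank one. By Property 2.1(a),(b),
$$0=\lambda_k(B)\ge\lambda_k(B-N)\ge\lambda_{k+1}(B)=0.$$
In view of (7), this means that $\lambda_k(H)=\mu-\alpha W$, as required.

$(ii)$ Let $W\le0$. Then $\mu_2(W)\le0$, so $\lambda_6(A-2WI)=\mu_2(W)^3\le0$. For $\mu=2W$ identity (7) becomes
$$H-(2-\alpha)WI=R\,(A-2WI)\,R,$$
and Property 2.1(c) gives $\lambda_6(H)\le(2-\alpha)W\le0$. \hfill$\square$

\bigskip\noindent
{\it Proof of Main Lemma 3.1.} Euler's relations give $\nabla P(a)=\frac12Aa$ and $\langle Aa,a\rangle=6W$; hence $EAE=6WE$. At the point $a$ the function $|x|^{-\alpha}$ has gradient $-\alpha a$ and Hessian $-\alpha I+\alpha(\alpha+2)E$. By the product rule,
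$$H=A-\frac\alpha2(AE+EA)-\alpha WI+\alpha(\alpha+2)WE.$$
The form $P$ is linear in each coordinate, so $\Tr A=0$ and
$$\Tr H=-6\alpha W-12\alpha W+\alpha(\alpha+2)W=-\alpha(16-\alpha)W.$$
On the other hand,
$$RAR=A-\frac\alpha2(AE+EA)+\frac32\alpha^2WE,\qquad R^2=I-\kappa E.$$
Therefore $H+\alpha WI=RAR+2\kappa WE$. Subtracting $\mu I=\mu R^2+\kappa\mu E$ we obtain (7). \hfill$\square$

\bigskip\noindent
{\it Proof of Lemma 3.2.} For unit quaternions $e_1,e_2,e_3$ the map
$$(q_1,q_2,q_3)\mapsto(e_1q_1\bar e_2,\ e_2q_2\bar e_3,\ e_3q_3\bar e_1)$$
is orthogonal and preserves $P$. Taking $e_2=1$ and suitable $e_1,e_3$, we may assume that $a=(r_1,r_2,r_3z)$ with real $r_i\ge0$ and a unit quaternion $z$. Then $W=m\re z$, where $m=r_1r_2r_3\le t_0$. For $\xi=(\xi_1,\xi_2,\xi_3)\in{\bf H}^3$,
$$\tfrac12\langle A\xi,\xi\rangle=r_1\re(\xi_2\xi_3)+r_2\re(\xi_1\xi_3)+r_3\re(\xi_1\xi_2z).$$
The scalar product on ${\bf H}$ is $\langle p,q\rangle=\re(p\bar q)$. So in the orthogonal coordinates $(\xi_1,\xi_2,\bar\xi_3)$ we have
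$$A=\begin{pmatrix}0&r_3U&r_2I_4\\ r_3U^{-1}&0&r_1I_4\\ r_2I_4&r_1I_4&0\end{pmatrix},$$
where $I_4$ is the identity of ${\bf H}$ and $U$ is the orthogonal map $q\mapsto\bar z\,\bar q$.

Choose a copy of ${\bf C}$ in ${\bf H}$ containing $z$. On this plane $U$ is a reflection. Its orthogonal complement consists of imaginary quaternions, and there $U$ is the rotation $q\mapsto-\bar zq$. Thus $U$ has the eigenvalues $\zeta=1,-1,-z,-\bar z$. Diagonalizing $U$ over ${\bf C}$ splits $A$ into the four Hermitian matrices
$$\begin{pmatrix}0&r_3\zeta&r_2\\ r_3\bar\zeta&0&r_1\\ r_2&r_1&0\end{pmatrix},$$
with characteristic polynomials $T^3-T-2m\re\zeta$. Consequently the spectrum of $A$ consists of three groups
$$\mu_i(-m),\quad\mu_i(W),\quad\mu_i(W),\quad\mu_i(m),\qquad i=1,2,3.$$
The $i$-th group lies in $I_i$, so the groups occupy the places 1--4, 5--8 and 9--12. Since $\mu_i$ is monotone and $-m\le W\le m$, the value $\mu_i(W)$ takes the two middle places of its group. \hfill$\square$

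\bigskip\noindent
{\it Proof of Theorem 1.1.} We apply Lemma 2.1 to the odd continuous function $u=w_\delta$, with the functions (6), $c=1-\delta$ and
$$\beta=\alpha(16-\alpha)=(1+\delta)(15-\delta)\le28.$$
Let $x\ne0$, $a=x/|x|$ and $W=P(a)$. By homogeneity $D^2w_\delta(x)=|x|^{-\delta}D^2w_\delta(a)$, so the trace formula gives $\omega(x)=|x|^{-\delta}W$. Conditions $(i)$, with $t=W$, and $(ii)$ of Lemma 2.1 are then statements $(i)$ and $(ii)$ of Proposition 3.1 multiplied by $|x|^{-\delta}$. Finally $\lambda_2(-M)=-\lambda_{11}(M)$ and $\lambda_6(-M)=-\lambda_7(M)$, so (4) is the operator of the theorem, and $12+2\beta/c\le12+56/(1-\delta)$. \hfill$\square$

\bigskip\noindent
{\it Remark 3.1.} As in [NV2], the operator is only Lipschitz. That the equation holds in the whole space does not conflict with the classification of entire homogeneous solutions of order different from two in [NY], which assumes $F\in C^1$.

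\bigskip\bigskip
\centerline{\bf REFERENCES}

\medskip\noindent
[CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, R.I., 1995.

\medskip\noindent
[Ch] B. Chu, {\it Singular solutions from simple Euclidean Jordan algebras}, arXiv:2611.04378.

\medskip\noindent
[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, {\it The Dirichlet problem for nonlinear second order elliptic equations III. Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\medskip\noindent
[HJ] R. Horn, C. Johnson, {\it Matrix Analysis}, 2nd ed., Cambridge Univ. Press, 2013.

\medskip\noindent
[K] S. Kim, {\it Singular solutions for fully nonlinear elliptic PDE: four dimensions suffice}, arXiv:2612.22467.

\medskip\noindent
[NTV] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it Nonlinear Elliptic Equations and Nonassociative Algebras}, Math. Surveys Monogr. 200, Amer. Math. Soc., 2014.

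\medskip\noindent
[NV1] N. Nadirashvili, S. Vl\u adu\c t, {\it Nonclassical solutions of fully nonlinear elliptic equations}, Geom. Funct. Anal. 17 (2007), 1283--1296.

\medskip\noindent
[NV2] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian fully nonlinear elliptic equations}, Adv. Math. 228 (2011), 1718--1741; arXiv:0805.2694.

\medskip\noindent
[NV3] N. Nadirashvili, S. Vl\u adu\c t, {\it Nonclassical solutions of fully nonlinear elliptic equations II. Hessian equations and octonions}, arXiv:0912.3126.

\medskip\noindent
[NV4] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian elliptic equations in five dimensions}, arXiv:1211.5812.

\medskip\noindent
[NY] N. Nadirashvili, Y. Yuan, {\it Homogeneous solutions to fully nonlinear elliptic equations}, Proc. Amer. Math. Soc. 134 (2006), 1647--1649.

\end{document}
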